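\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\V}{\mathsf V}
\newcommand{\SI}{\mathbf S}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Tameness in almost all representations]{Topological tameness of Margulis spacetimes in almost all representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple Lie group of real rank one. Consider a complete affine manifold whose linear holonomy is a discrete subgroup of $G$ acting in an irreducible representation. We show that, apart from finitely many representations, the manifold is tame if and only if its fundamental group has a finite classifying complex. It is then an open regular neighborhood of such a complex, and an open handlebody if the group is free. We prove the corresponding theorem for Anosov and relatively Morse groups in any rank. Properness is the only assumption on the translational part. The tools are a family of norms indexed by a hyperbolic space, random triangles, and Siebenmann's open collar theorem.
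\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a torsion-free group $\Gamma$ act properly by affine transformations on an $n$-dimensional real affine space $\E$. The quotient $M=\E/\Gamma$ is called a \emph{complete affine manifold}, and the action on the underlying vector space is its \emph{linear holonomy}. We say that $M$ is \emph{tame} if it is homeomorphic to the interior of a compact manifold with boundary. A \emph{handlebody of genus $g$} is an $n$-ball with $g$ one-handles attached.

For $n=3$ and $\Gamma$ not virtually solvable, the linear holonomy is Lorentzian by Fried and Goldman \cite{FG}. The first examples are due to Margulis \cite{Mar}, and Drumm \cite{Dr} built examples which are open handlebodies. Choi and Goldman \cite{CG} proved that every Margulis spacetime with finitely generated holonomy and no parabolics is an open handlebody. Danciger, Gu\'eritaud, and Kassel \cite{DGK1}, \cite{DGK2} obtained this independently. Choi, Drumm, and Goldman \cite{CDG} later allowed parabolics.

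In higher dimensions there are many proper actions of free groups. See Abels, Margulis, and Soifer \cite{AMS} and Goldman, Labourie, and Margulis \cite{GLM}. Smilga's criterion \cite{Sm2} produces them in infinitely many irreducible representations of a fixed group; see also Le Floch and Smilga \cite{LS}. The closest tameness results concern particular families of actions with linear holonomy in $\SO(2j,2j-1)$. Smilga \cite{Sm1} treated strongly contracting Schottky groups, and Burelle and \v Zager Korenjak \cite{BZ} treated strip deformations of positive representations. Both papers construct fundamental domains. For reductive homogeneous spaces, tameness theorems are due to Gu\'eritaud, Guichard, Kassel, and Wienhard \cite{GGKW}.

Finite generation does not imply tameness in general. Let $F$ be a free group of rank two acting properly on $\R^3$. Then $F\times F$ acts properly on $\R^6$, and it has finitely generated subgroups that are not finitely presented. The natural question is whether $M$ is tame whenever $\Gamma$ has a finite classifying complex. We answer it for all but finitely many irreducible representations of each rank one group.

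Throughout, $G$ is a connected noncompact simple real Lie group with finite center, and $X$ is its symmetric space. Representations are real and finite-dimensional.

\begin{thm}\label{thm:A}
Suppose that $G$ has real rank one. There is a finite set $\mathcal F$ of irreducible representations of $G$ with the following property. Let $\Gamma\subset G$ be discrete and torsion-free, and let $\Gamma$ act properly and affinely on $\E$. Assume that the linear holonomy has a direct summand $\tau|\Gamma$, where $\tau\notin\mathcal F$ is an irreducible representation of $G$. Then $M=\E/\Gamma$ is tame if and only if $\Gamma$ has a finite classifying complex. In that case the following hold.
\begin{itemize}
\item $M$ is homeomorphic to the interior of a regular neighborhood of a finite classifying complex embedded in $M$.
\item If $\Gamma$ is free of rank $g$, then $M$ is homeomorphic to the interior of a handlebody of genus $g$.
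\item If $\Gamma=\pi_1(S)$ for a closed aspherical smooth manifold $S$, then $M$ is homeomorphic to a vector bundle over $S$.
\end{itemize}
\end{thm}

The group may have parabolics or be geometrically infinite. The other summands of the linear holonomy are arbitrary. We require no lower bound on Margulis invariants and no rate at which compact sets move off themselves.

For higher rank, let $\Delta$ be the set of simple restricted roots, and let $\mu(x,y)$ be the distance from $x$ to $y$ in $X$ with values in the closed Weyl chamber. Fix $\eps>0$ and a nonempty set $\theta\subset\Delta$ invariant under the opposition involution. We say that a discrete subgroup $\Gamma\subset G$ has \emph{Morse type $(\theta,\eps)$} if it acts isometrically on a Gromov hyperbolic geodesic space $Z$ and there is an equivariant quasi-isometric embedding $f:Z\to X$ with
\begin{equation}\label{eq:reg}
\alpha\big(\mu(f(p),f(q))\big)\ \ge\ \eps\, d_X(f(p),f(q))-c_1
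\qquad(\alpha\in\theta,\ p,q\in Z)
\end{equation}
for some $c_1\ge 0$. The action on $Z$ need not be cocompact. For a suitable $\eps$, this class contains:
\begin{itemize}
\item every discrete subgroup in rank one, with $Z=X$;
\item every $\theta$-Anosov subgroup, with $Z$ a Cayley graph (see \cite{KLP});
\item every relatively Morse subgroup in the sense of Kapovich and Leeb \cite{KL};
\item every subgroup of one of these.
\end{itemize}
An irreducible representation is \emph{supported in $\theta$} if its highest restricted weight is orthogonal to $\Delta-\theta$. For $\theta=\Delta$ this is no condition.

\begin{thm}\label{thm:B}
Let $G$ have any real rank. The conclusions of Theorem \ref{thm:A} hold for torsion-free groups $\Gamma$ of Morse type $(\theta,\eps)$ and irreducible representations $\tau$ supported in $\theta$, apart from a finite set of representations depending only on $G$, $\theta$, and $\eps$.
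\end{thm}

In rank one there is also an explicit criterion, Theorem \ref{thm:C}. It continues the theorem of Choi and Goldman through the irreducible representations of the Lorentz group.

\begin{cor}\label{cor:fuchs}
Let $\Gamma\subset\SO(2,1)^o$ be a discrete free group of finite rank $g\ge2$. Let it act properly on $\E$, with linear holonomy given by the irreducible representation of $\SO(2,1)^o$ of dimension $n$. Suppose that $n\ge 9$, or that $n=7$ and $\Gamma$ has no parabolics. Then $\E/\Gamma$ is homeomorphic to the interior of an orientable handlebody of genus $g$.
\end{cor}

The case $n=3$ is the theorem of \cite{CG}, and there are no proper actions for $n=5$ by \cite{AMS}, \cite{GLM}. So the handlebody theorem of \cite{CG} holds in every irreducible representation of $\SO(2,1)^o$.

We do not settle the general question. Our theorems leave out finitely many representations of each group, and higher rank discrete groups that are not of Morse type. Some exceptions are unavoidable for our method. We prove that the fundamental group of $M$ at infinity is $\Gamma$, and this is false for three-dimensional Margulis spacetimes. Also, unlike \cite{CG}, we put no projective structure on the boundary.

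In \S\ref{sec:triangles}, we estimate the probability that a random triangle meets an ellipsoid.

In \S\ref{sec:norms}, we isolate the property of the linear holonomy that we use. It is the existence of a suitable family of norms indexed by $Z$. We verify it in the settings above.

In \S\ref{sec:dyn}, we study the $\Gamma$-translates of a compact convex set in $\E$. Most of them are very thin, but they can pass very close to a point that lies far out in $M$. We show that such a point has a preferred norm in which no translate comes too close for its thickness. Properness enters here.

In \S\ref{sec:loops}, we contract a distant loop by a disk made of random triangles. Their shapes start from the preferred norms and change gradually to a fixed norm.

In \S\ref{sec:tame}, we apply Siebenmann's theorem \cite{Sie} and prove the results above.

The starting idea is the classical one that a generic disk misses a set of codimension greater than two. The products of semi-axes below are a variant of Falconer's singular value function \cite{Fal}. Sliding along transverse stable and unstable subspaces, as in Lemma \ref{lem:two}, is familiar from \cite{Mar} and \cite{AMS}.

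\section*{Notation and terminology}

The Gromov product in a metric space $(Z,d)$ is
\[
(y|y')_p=\tfrac12\big(d(y,p)+d(p,y')-d(y,y')\big).
\]
A geodesic space is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq:four}
(y|y'')_p\ \ge\ \min\{(y|y')_p,\ (y'|y'')_p\}-\delta
\end{equation}
for all points $y,y',y'',p$. We write $[p,q]$ for a geodesic from $p$ to $q$. Sums of sets are Minkowski sums.

Let $K\subset G$ be a maximal compact subgroup with fixed point $x_0\in X$. Let $\fa^+$ be the closed Weyl chamber in a Cartan subspace $\fa$. Then $\mu(gx_0,g\exp(H)x_0)=H$ for $g\in G$ and $H\in\fa^+$, and $d_X=|\mu|$. We write $h_X$ for the volume entropy of $X$, and $h_\Gamma$ for the critical exponent of a discrete subgroup $\Gamma$.

\section{Affine geometry and random triangles}\label{sec:triangles}

\subsection{Triangles and ellipsoids}

\begin{lem}\label{lem:triangle}
Given $\nu\ge3$ and $A\ge1$, there is a constant $C_0$ with the following property. Let $y_0,y_1,y_2$ be independent random points in the ball of radius $A$ about $0\in\R^\nu$, each with density at most $A$. Let $Q$ be a solid ellipsoid with any center and with semi-axes $b_1\le\dots\le b_\nu$. Then the triangle $y_0y_1y_2$ meets $Q$ with probability at most
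\[
C_0\prod_{i=3}^{\nu}\min(1,b_i).
\]
\end{lem}

\begin{proof}
Put $\beta_i=\min(1,b_i)$. We may assume that $Q$ meets the ball at a point $y$. The part of $Q$ in the ball lies in $y+\Pi$, where $\Pi$ is a rectangular box centered at $0$ with edge lengths $4A\beta_i$.

Suppose that a convex combination $t_0y_0+t_1y_1+t_2y_2$ lies in $Q$. Some $t_j$ is at least $1/3$. If $j=0$, then
\[
y_0-y\ \in\ 3\Pi+[-3,0](y_1-y)+[-3,0](y_2-y).
\]
For fixed $y_1,y_2$, the right side is a sum of $\nu+2$ segments, of lengths at most $12A$ times $\beta_1,\dots,\beta_\nu,1,1$. Its volume is the sum of the volumes of the parallelepipeds spanned by $\nu$ of these segments. Each has volume at most $(12A)^\nu\beta_3\cdots\beta_\nu$. Now use the bound on the density of $y_0$, and add the three cases $j=0,1,2$.
\end{proof}

\subsection{The local lemma}

We use the following form of the local lemma of Erd\H os and Lov\'asz; see \cite[Corollary 5.1.2]{AS}. Consider finitely many events, each of probability at most $P$, and each mutually independent of all but at most $D$ of the others. If $eP(D+1)\le1$, then with positive probability none of them occurs.

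\section{Families of norms}\label{sec:norms}

\subsection{Admissible families}

Let $\Gamma$ act linearly on a vector space $\V$ of dimension $\nu\ge3$, and isometrically on a $\delta$-hyperbolic geodesic space $Z$. Fix $z\in Z$ and put $z_\gamma=\gamma z$. Suppose that each $p\in Z$ is given a Euclidean norm $|\cdot|_p$ on $\V$, with $|\gamma v|_{\gamma p}=|v|_p$. Put
\[
B_p(r)=\{v\in\V : |v|_p\le r\}.
\]
Let $w_1(p,q)\le\dots\le w_\nu(p,q)$ be the semi-axes of $B_q(1)$ measured by $|\cdot|_p$.

\begin{defn}\label{def:adm}
The family of norms is \emph{admissible} if there is a function $a:Z\times Z\to[1,\infty)$, and for each $D\ge0$ a constant $C_D\geq 1$, such that the following hold.
\begin{itemize}
\item[(A1)] If $d(p,q)\le D$, then $|v|_p\le C_D|v|_q$ for all $v$.
\item[(A2)] If $(q|q')_p\le D$, then
\[
B_p(1)\subset B_q\big(C_D\,a(p,q)\big)+B_{q'}(C_D).
\]
\item[(A3)] The function
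\[
\Theta(t)=\sup_{p\in Z}\ \sum_{\gamma\in\Gamma}\ \prod_{i=3}^{\nu}\min\big(1,\ t\,a(p,z_\gamma)\,w_i(p,z_\gamma)\big)
\]
tends to $0$ as $t\to0^+$.
\end{itemize}
\end{defn}

Now let $\tau$ be a representation of $G$ on $\V$. Choose a $K$-invariant Euclidean norm for which $\fa$ acts by symmetric operators, and put $|v|_{gx_0}=|\tau(g)^{-1}v|$. For $x,y\in X$, the semi-axes of the unit ball of $|\cdot|_y$ measured by $|\cdot|_x$ are
\begin{equation}\label{eq:axes}
e^{-\chi(\mu(y,x))},
\end{equation}
where $\chi$ runs over the restricted weights of $\tau$ with multiplicity. Given an equivariant quasi-isometric embedding $f:Z\to X$, we use the norms $|\cdot|_p=|\cdot|_{f(p)}$. They satisfy (A1) by \eqref{eq:axes}.

If $\Gamma\subset G$ is discrete and torsion-free, then
\begin{equation}\label{eq:poincare}
\sup_{x\in X}\ \sum_{\gamma\in\Gamma}e^{-s\,d_X(x,\gamma y)}<\infty
\qquad(s>h_X,\ y\in X).
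\end{equation}
Indeed, small balls about the points $\gamma y$ are disjoint. So the sum is at most a constant times $\int_Xe^{-s\,d_X(x,\cdot)}$, which is finite and independent of $x$.

\subsection{Rank one}

Suppose that $G$ has real rank one. Let $\chi_1\ge\dots\ge\chi_m>0$ be the positive eigenvalues on $\V$ of the unit vector of $\fa^+$, counted with multiplicity. Put
\[
\kappa(\tau)=\chi_3+\dots+\chi_m,
\]
with $\kappa(\tau)=0$ if $m\le2$. Here $\tau$ may be reducible.

\begin{prop}\label{prop:rankone}
Let $\Gamma\subset G$ be discrete and torsion-free. Suppose that $\kappa(\tau)>h_X$, or that $\Gamma$ is convex cocompact and $\kappa(\tau)>h_\Gamma$. Then $\tau|\Gamma$ has an admissible family of norms.
\end{prop}

\begin{proof}
In the first case take $Z=X$. In the second, let $Z\subset X$ be an invariant closed convex set with compact quotient. Put $a=1$.

If $p\in[q,q']$, the weight decomposition along this geodesic splits $\V$ orthogonally into two subspaces. Norms do not increase toward $q$ on one, and do not increase toward $q'$ on the other. If $(q|q')_p\le D$, then $p$ is within a bounded distance of $[q,q']$. So (A2) follows from (A1).

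By \eqref{eq:axes}, the product in (A3) is at most $t\,e^{-\kappa(\tau)d(p,z_\gamma)}$. In the first case we apply \eqref{eq:poincare}. In the second, the sum over $\gamma$ of these exponentials is finite, locally bounded, and $\Gamma$-invariant in $p$. Hence it is bounded on $Z$.
\end{proof}

\subsection{Groups of Morse type}

Let $\Gamma$ have Morse type $(\theta,\eps)$, with $Z$ and $f$ as in \eqref{eq:reg}. Let $L$ be the centralizer in $G$ of $\bigcap_{\alpha\in\Delta-\theta}\ker\alpha\subset\fa$.

The Morse lemma of Kapovich, Leeb, and Porti \cite[Theorem 1.3]{KLP} says that a coarsely uniformly $\theta$-regular quasigeodesic stays within a uniform distance of the diamond spanned by its endpoints. We apply it to the images of geodesics of $Z$, and move the nearest point of the diamond to $x_0$. It then takes the following form.

\begin{itemize}
\item[(M)] For each $D$ there is $D'$ such that, if $(q|q')_p\le D$ and $d(q,q')\ge D'$, then
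\[
f(q)=gk\exp(-H)x_0,\quad f(q')=gk'\exp(H')x_0,\quad d_X(f(p),gx_0)\le D'
\]
for some $g\in G$, $k,k'\in K\cap L$, and $H,H'\in\fa^+$.
\end{itemize}

\begin{prop}\label{prop:morse}
Let $\Gamma$ be torsion-free and of Morse type $(\theta,\eps)$. Let $\tau$ be irreducible and supported in $\theta$. Then $\tau|\Gamma$ has an admissible family of norms, unless $\tau$ lies in a finite set depending only on $G,\theta,\eps$.
\end{prop}

\begin{proof}
Let $\lambda$ be the highest restricted weight of $\tau$. Let $\ell$ be the maximum of $\eps$ and the lengths of the restricted roots. The restricted root system is irreducible, so there is $c_0>0$, depending only on $G$, with
\[
\lambda(H)\ge c_0|\lambda|\,|H|\qquad(H\in\fa^+).
\]
Fix an integer $j$ with $j\eps\ge h_X+1+2\ell$. We assume that $\dim\V\ge3$ and
\begin{equation}\label{eq:large}
c_0|\lambda|\ge j\ell.
\end{equation}
This excludes only finitely many representations. Indeed, a nonzero element of $\fa^+$ has a nonzero dominant component in each simple factor of the complexified Lie algebra. So a bound on $|\lambda|$ bounds the highest weights of the complexification of $\tau$.

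Each weight is of the form $\chi=\lambda-\sum_{\alpha\in\Delta}n_\alpha\alpha$ with integers $n_\alpha\ge0$. Call $\sum_{\alpha\in\theta}n_\alpha$ its \emph{height}. Let $\V'$ be the sum of the weight spaces of height less than $j$, and let $\V''$ be the sum of the others. These subspaces are orthogonal. They are $L$-invariant, being sums of eigenspaces of an element of $\fa$ centralized by $L$.

Since $\tau$ is supported in $\theta$, the weight space $\V_\lambda$ is $L$-invariant. So $\V$ is generated from $\V_\lambda$ by the negative root spaces outside the Lie algebra of $L$, each of which increases the height. A weight $\chi$ of $\V'$ therefore differs from $\lambda$ by a sum of fewer than $j$ roots. By \eqref{eq:large},
\begin{equation}\label{eq:positive}
\chi\ge0\ \text{ on }\fa^+\quad\text{for every weight $\chi$ of $\V'$.}
\end{equation}
Let $\phi(H)$ be the maximum of $0$ and the numbers $\chi(H)$, for $\chi$ a weight of $\V''$. Define
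\[
a(p,q)=\exp\phi\big(\mu(f(q),f(p))\big).
\]

We prove (A2). If $d(q,q')<D'$, then $d(p,q')<D'+2D$, and (A1) suffices. Otherwise use (M). For $v'\in\V'$ and $v''\in\V''$, we have
\begin{align*}
|\tau(g)v'|_{q'}&=|\tau(\exp(-H')k'^{-1})v'|\le|v'|,\\
|\tau(g)v''|_{q}&=|\tau(\exp(H)k^{-1})v''|\le e^{\phi(H)}|v''|,
\end{align*}
where the first line uses \eqref{eq:positive}. The norms at $f(p)$ and $gx_0$ are uniformly comparable. Also, $H=\mu(f(q),gx_0)$ is within $D'$ of $\mu(f(q),f(p))$, and $\phi$ is Lipschitz. This gives (A2).

For (A3), now put $H=\mu(f(q),f(p))$. By \eqref{eq:reg}, a weight of height at least $j$ satisfies $\chi(H)\le\lambda(H)-j(\eps|H|-c_1)$. By \eqref{eq:large}, also $0\le\lambda(H)-j\eps|H|$. Hence
\[
\phi(H)\le\lambda(H)-j\eps|H|+jc_1.
\]
The space $\V$ is generated from $\V_\lambda$ by the negative simple root spaces. So at least three weights, counted with multiplicity, differ from $\lambda$ by a sum of at most two simple roots. By \eqref{eq:axes}, we get $w_3(p,q)\le e^{-\lambda(H)+2\ell|H|}$. Therefore
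\[
a(p,q)\,w_3(p,q)\le e^{jc_1}e^{-(h_X+1)|H|}.
\]
The product in (A3) is at most its first factor. Now \eqref{eq:poincare} gives $\Theta(t)=O(t)$.
\end{proof}

\section{Dynamics and hyperbolic geometry}\label{sec:dyn}

\subsection{An exhaustion of the quotient}\label{sub:setup}

From now on, a torsion-free group $\Gamma$ acts properly and affinely on $\E$. We assume that the linear holonomy splits as $\V\oplus\V_2$, and that $\V$ has an admissible family of norms. The action is then a product action on $\E=\E_1\times\E_2$, where $\E_1$ is modeled on $\V$ and $\E_2$ on $\V_2$. The factor $\E_2$ may be a point.

Fix an origin $o=(o_1,o_2)$ and a Euclidean metric on $\E$ making the factors orthogonal. Let $B'(R)\subset\E_2$ be the closed ball of radius $R$ about $o_2$. Define
\[
Q_\gamma(R)=\gamma\big((o_1+B_z(R))\times B'(R)\big),\qquad U(R)=\bigcup_{\gamma\in\Gamma}Q_\gamma(R).
\]
Then
\begin{equation}\label{eq:add}
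Q_\gamma(R)+B_{z_\gamma}(R_1)\subset Q_\gamma(R+R_1).
\end{equation}
By properness, a bounded set meets only finitely many $Q_\gamma(R)$. So $U(R)$ is closed. The compact sets $U(R)/\Gamma$ exhaust $M$.

\subsection{Contacts}

\begin{defn}
Let $x\in\E$ and $r>0$. An \emph{$r$-contact} of $x$ is a pair $(u,\gamma)\in Z\times\Gamma$ such that
\[
x\in Q_\gamma(r)+B_u\big(r/a(u,z_\gamma)\big).
\]
It is \emph{$D$-visible} from $p\in Z$ if $(p|z_\gamma)_u\le D$. A point $p\in Z$ is \emph{$r$-clear} for $x$ if no $r$-contact of $x$ is $\delta$-visible from $p$.
\end{defn}

\begin{lem}\label{lem:one}
If an $r$-contact $(u,\gamma)$ of $x$ is $D$-visible from $p$, then
\[
x\in Q_\gamma(r')+B_p(r'),\qquad r'=(1+C_D)r.
\]
In particular, for fixed $p,r,D$ and for $x$ in a bounded set, only finitely many $\gamma$ occur in such contacts.
\end{lem}

\begin{proof}
By (A2) and $a\ge1$, the ball $B_u(r/a(u,z_\gamma))$ lies in $B_{z_\gamma}(C_Dr)+B_p(C_Dr)$. Apply \eqref{eq:add}. The last assertion follows from properness.
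\end{proof}

The next lemma says that a point far out in $M$ cannot have contacts in two opposite directions.

\begin{lem}\label{lem:two}
Given $r$ and $D$, there is $R'$ with the following property. Suppose that $x$ has $r$-contacts $(u_1,\gamma_1)$ and $(u_2,\gamma_2)$, possibly equal, with
\[
(z_{\gamma_1}|z_{\gamma_2})_{u_i}\le D\qquad(i=1,2).
\]
Then $x\in U(R')$.
\end{lem}

\begin{proof}
Lemma \ref{lem:one} gives vectors $v_1\in B_{z_{\gamma_2}}(r')$ and $v_2\in B_{z_{\gamma_1}}(r')$ with $x-v_i\in Q_{\gamma_i}(r')$. By \eqref{eq:add},
\[
x-v_1-v_2\in Q_{\gamma_1}(2r')\cap Q_{\gamma_2}(2r').
\]
By properness, $\gamma_1^{-1}\gamma_2$ lies in a finite set depending only on $r'$. So $d(z_{\gamma_1},z_{\gamma_2})$ is bounded in terms of $r'$, and (A1) bounds $|v_1|_{z_{\gamma_1}}$ in terms of $r'$. Finally, $x\in Q_{\gamma_1}(r')+v_1$.
\end{proof}

\subsection{Clear points}

\begin{prop}\label{prop:clear}
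Let $r>0$.
\begin{itemize}
\item[(a)] There is $R'$ such that every $x\in\E-U(R')$ has an $r$-clear point.
\item[(b)] If $p_1,p_2$ are $r$-clear for $x$, then $x$ has no $r$-contact $(u,\gamma)$ with $u\in[p_1,p_2]$.
\item[(c)] If $p$ is $2r$-clear for $x$, then it is $r$-clear for all points near $x$.
\end{itemize}
\end{prop}

\begin{proof}
(b) Let $u\in[p_1,p_2]$, so that $(p_1|p_2)_u=0$. By \eqref{eq:four}, for every $\gamma$ one of $(p_1|z_\gamma)_u$ and $(p_2|z_\gamma)_u$ is at most $\delta$. So a contact $(u,\gamma)$ would be $\delta$-visible from $p_1$ or from $p_2$.

(c) Let $(u,\gamma)$ be an $r$-contact of $x'$ that is $\delta$-visible from $p$, where $x'$ is within distance $1$ of $x$. By Lemma \ref{lem:one}, $\gamma$ lies in a finite set independent of $x'$. If $x'$ is close enough to $x$, then $Q_\gamma(r)+(x-x')\subset Q_\gamma(2r)$ for all $\gamma$ in this set. Then $(u,\gamma)$ is a $2r$-contact of $x$, which is impossible.

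(a) We first record an inequality. For $y,p,u,q\in Z$ with $(y|q)_p\le\delta$ and $(p|q)_u\le\delta$, we have
\begin{equation}\label{eq:chain}
(y|q)_u\le2\delta,\qquad d(y,u)\ge d(y,p)-4\delta.
\end{equation}
Indeed,
\[
d(y,u)+d(u,q)\le d(y,p)+d(p,q)+2\delta\le d(y,q)+4\delta,
\]
and
\[
d(y,u)\ge d(y,q)-d(u,q)\ge\big(d(y,p)+d(p,q)-2\delta\big)-\big(d(p,q)+2\delta\big).
\]

Let $R'$ be given by Lemma \ref{lem:two} for $D=11\delta+2$. Suppose that $x$ has no $r$-clear point. We show that $x\in U(R')$.

Consider the $r$-contacts $(u,\gamma)$ of $x$ that are $2\delta$-visible from $z$. There is at least one, since $z$ is not clear. They involve finitely many $\gamma$ by Lemma \ref{lem:one}, and they satisfy $d(z,u)\le d(z,z_\gamma)+4\delta$. So the supremum $T$ of $d(z,u)$ over these contacts is finite. Choose one of them, $(u_1,\gamma_1)$, with $d(z,u_1)\ge T-1$. Put $q_1=z_{\gamma_1}$.

If $d(z,q_1)\le T+4\delta+1$, then
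\[
(q_1|q_1)_{u_1}=d(u_1,q_1)\le d(z,q_1)-d(z,u_1)+4\delta\le8\delta+2.
\]
In this case we apply Lemma \ref{lem:two} with both contacts equal to $(u_1,\gamma_1)$.

Otherwise, take $p\in[z,q_1]$ with $d(z,p)=T+4\delta+1$. We have $(u_1|q_1)_z\ge d(z,u_1)-2\delta$ and $(q_1|p)_z=d(z,p)$. So \eqref{eq:four} gives $(u_1|p)_z\ge d(z,u_1)-3\delta$, and hence
\begin{equation}\label{eq:near}
d(u_1,p)\le d(z,p)-d(z,u_1)+6\delta\le10\delta+2.
\end{equation}
Since $p$ is not clear, some $r$-contact $(u_2,\gamma_2)$ of $x$ is $\delta$-visible from $p$. Put $q_2=z_{\gamma_2}$.

Suppose that $(z|q_2)_p\le\delta$. By \eqref{eq:chain}, this contact is then $2\delta$-visible from $z$, and $d(z,u_2)\ge T+1$. This contradicts the definition of $T$.

So $(z|q_2)_p>\delta$. As $(z|q_1)_p=0$, inequality \eqref{eq:four} forces $(q_1|q_2)_p\le\delta$. Now \eqref{eq:chain} gives $(q_1|q_2)_{u_2}\le2\delta$, and \eqref{eq:near} gives $(q_1|q_2)_{u_1}\le11\delta+2$. Lemma \ref{lem:two} completes the proof.
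\end{proof}

\section{Distant loops bound distant disks}\label{sec:loops}

We keep the assumptions of \S\ref{sub:setup}. The group $\Gamma$ need not be finitely generated in this section.

\begin{prop}\label{prop:loops}
For every $R>0$ there is $R'>R$ such that the following hold.
\begin{itemize}
\item Every loop in $\E-U(R')$ is null-homotopic in $\E-U(R)$.
\item Any two points of $\E-U(R')$ are joined by a path in $\E-U(R)$.
\end{itemize}
\end{prop}

The proof occupies the rest of the section.

\subsection{Cells and the choice of constants}

A \emph{cell} is a triple $(x,p,\rho)$ with $x\in\E$, $p\in Z$, and $\rho>0$. Its \emph{random point} is uniformly distributed in $x+B_p(\rho)$. Cells $(x,p,\rho)$ and $(x',p',\rho')$ are \emph{adjacent} if
\begin{itemize}
\item $d(p,p')\le4\delta+3$;
\item $1/2\le\rho/\rho'\le2$;
\item the $\V$-component of $x'-x$ lies in $B_p(\rho)\cap B_{p'}(\rho')$.
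\end{itemize}

Take independent random points of three pairwise adjacent cells, and let $(x,p,\rho)$ be any one of these cells. Use affine coordinates on $\E_1$ in which the projection of $x+B_p(\rho)$ is the unit ball. By (A1), the projections of the three points satisfy the hypothesis of Lemma \ref{lem:triangle}, with a constant $A$ depending only on the family of norms. In these coordinates $Q_\gamma(R)$ projects to an ellipsoid with semi-axes $R\,w_i(p,z_\gamma)/\rho$. So the triangle spanned by the three points meets $Q_\gamma(R)$ with probability at most
\begin{equation}\label{eq:prob}
C_0\prod_{i=3}^{\nu}\min\big(1,\ R\,w_i(p,z_\gamma)/\rho\big).
\end{equation}

By (A3), we can choose $r\ge2R$ so that
\begin{equation}\label{eq:choice}
C_0\,\Theta(t)\le\frac1{100},\qquad\text{where } t=AR/r.
\end{equation}
By Proposition \ref{prop:clear}(a), choose $R'>R$ so that every point of $\E-U(R')$ has a $2r$-clear point.

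\subsection{A loop of norms}

Let $c:\SI^1\to\E-U(R')$ be a loop. By Proposition \ref{prop:clear}(c), we can divide the circle into finitely many closed arcs, on each of which a single point of $Z$ is $r$-clear for $c$. At each division point, let $c$ pause while we move along a geodesic of $Z$ from one clear point to the next. Denote the reparametrized loop again by $c$. By Proposition \ref{prop:clear}(b), we obtain a loop $s\mapsto p(s)$ in $Z$ with
\begin{equation}\label{eq:nocontact}
c(s)\notin Q_\gamma(r)+B_{p(s)}\big(r/a(p(s),z_\gamma)\big)\qquad(s\in\SI^1,\ \gamma\in\Gamma).
\end{equation}

Choose an integer $T$ with $d(z,p(s))\le T$ for all $s$. By (A1), the norms $|\cdot|_p$ with $d(z,p)\le T$ are uniformly comparable to the fixed Euclidean norm. So there is a finite set $\Phi$ containing all $\gamma$ for which $Q_\gamma(R)$ comes within distance $1$ of some $c(s)+B_{p(s)}(Ar)$. We make three further choices, in this order.
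\begin{itemize}
\item Take $\eta\in(0,1)$ so that the $3\eta$-neighborhood of $c$ misses $U(R)$, and so that the $\eta$-neighborhood of $Q_\gamma(R)$ lies in $Q_\gamma(r)$ for every $\gamma\in\Phi$.
\item Take $\rho_0=2^{-l}r$, with $l\ge1$, so that all vectors in $B_p(\rho_0)$ have Euclidean length less than $\eta$ whenever $d(z,p)\le T$.
\item Take cyclically ordered points $s_1,\dots,s_I\in\SI^1$, with $I\ge3$, and put $x_i=c(s_i)$ and $p_i=p(s_i)$. We require that $c$ have diameter less than $\eta$ between consecutive points, and that $d(p_i,p_{i+1})\le1$. We also require that the $\V$-component of $x_{i+1}-x_i$ lie in $B_p(\rho_0)$ whenever $d(z,p)\le T$.
\end{itemize}

\subsection{The disk}

We label the vertices of a cylindrical grid with $I$ columns by cells. Column $i$ consists of three consecutive blocks. The last cell of a block is the first cell of the next.
\begin{itemize}
\item[(i)] The cells $(x_i,p_i,\rho)$, for $\rho=\rho_0,2\rho_0,4\rho_0,\dots,r$.
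\item[(ii)] The cells $(x_i,p_{i,j},r)$, for $j=T,T-1,\dots,0$. Here $p_{i,j}$ is the point of a fixed geodesic $[z,p_i]$ at distance $\min(j,d(z,p_i))$ from $z$.
\item[(iii)] The cells $((1-j/J)x_i+(j/J)o,\,z,\,r)$, for $j=0,\dots,J$. Here $J$ is so large that the $\V$-component of every $(o-x_i)/J$ lies in $B_z(r/2)$.
\end{itemize}
Two applications of \eqref{eq:four} at $z$ give $d(p_{i,j},p_{i+1,j'})\le4\delta+3$ for $|j-j'|\le1$. Hence the four cells at the corners of any square of the grid are pairwise adjacent.

Cut each square along a diagonal. All cells in the last row equal $(o,z,r)$. Fill this row by a polygon triangulated in zigzag fashion. The result is a triangulated disk in which each vertex lies in at most ten triangles.

At each vertex, independently, choose a random point of its cell. Extend affinely over each triangle. This gives a random map from the disk to $\E$.

For every outcome, the boundary of the disk is homotopic to $c$ in $\E-U(R)$. Indeed, its $i$-th edge and the corresponding arc of $c$ both lie within distance $2\eta$ of $x_i$, so the straight-line homotopy misses $U(R)$.

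\subsection{The estimate for one triangle}

Fix a triangle of the disk and the cell $(x,p,\rho)$ of one of its vertices. We claim that
\begin{equation}\label{eq:scale}
R/\rho\ \le\ t\,a(p,z_\gamma)
\end{equation}
for every $\gamma$ such that the triangle meets $Q_\gamma(R)$ for some outcome.

If $\rho=r$, this follows from $A\ge1$ and $a\ge1$. Otherwise the triangle lies in block (i), and $(x,p)=(x_i,p_i)$ for some $i$. The projection of the triangle to $\E_1$ lies in that of $x+B_p(A\rho)$. Its projection to $\E_2$ is within distance $\eta$ of that of $x$. So $Q_\gamma(R)$ comes within distance $\eta$ of $x+B_p(A\rho)$. Thus $\gamma\in\Phi$, and the choice of $\eta$ gives
\[
x\in Q_\gamma(r)+B_p(A\rho).
\]
Comparing with \eqref{eq:nocontact}, we get $A\rho>r/a(p,z_\gamma)$. This proves \eqref{eq:scale}.

Insert \eqref{eq:scale} into \eqref{eq:prob} and sum over these $\gamma$. By \eqref{eq:choice}, the triangle meets $U(R)$ with probability at most $1/100$.

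\subsection{Conclusion of the proof}

The event that a triangle meets $U(R)$ depends only on the random points at its vertices. At most $27$ other triangles share a vertex with it. Since $28e<100$, the local lemma gives an outcome in which the whole disk misses $U(R)$. So $c$ is null-homotopic in $\E-U(R)$.

For the second assertion, choose an $r$-clear point for each of the two given points. Then \eqref{eq:nocontact} holds for them. Form their two columns as above, and join the columns at their common last cell $(o,z,r)$. This gives a path of adjacent cells. Complete each edge to a triangle by adding a new vertex with the same cell as one of its ends. The same estimate and the local lemma give a polygonal path missing $U(R)$. Its ends are within distance $\eta$ of the given points, and are joined to them by segments missing $U(R)$. This proves Proposition \ref{prop:loops}. \qed

\section{Tameness}\label{sec:tame}

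\subsection{The compactification}

An end of a manifold has \emph{stable} fundamental group if it has a cofinal nested sequence of connected neighborhoods $W_i$ for which inclusions induce isomorphisms between the successive images
\[
\operatorname{im}\big(\pi_1(W_{i+1})\to\pi_1(W_i)\big).
\]
The resulting group is the \emph{fundamental group of the end}. We use Siebenmann's open collar theorem \cite{Sie} in the following form.

\begin{thm}[Siebenmann]\label{thm:sieb}
Let $W$ be a connected PL manifold of dimension at least $6$, with compact boundary and one end. Suppose that $\partial W\hookrightarrow W$ is a homotopy equivalence. Suppose also that the fundamental group of the end is stable and maps isomorphically to $\pi_1(W)$. Then $W$ is homeomorphic to $\partial W\times[0,1)$.
\end{thm}

\begin{thm}[Compactification]\label{thm:main}
Let a torsion-free group $\Gamma$ act properly and affinely on $\E$. Suppose that a direct summand of the linear holonomy has an admissible family of norms. Let $Y$ be a finite simplicial classifying complex for $\Gamma$, and assume that
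\[
n=\dim\E\ \ge\ \max(6,\ 2\dim Y+1).
\]
Then $M=\E/\Gamma$ is homeomorphic to the interior of a regular neighborhood of a copy of $Y$ in $M$.
\end{thm}

\begin{proof}
The manifold $M$ is homotopy equivalent to $Y$, and $\dim Y<n$. So $M$ is not compact, and $U(R)\ne\E$ for all $R$.

Choose $R_1<R_2<\cdots$ tending to infinity, so that each pair $R_i,R_{i+1}$ satisfies Proposition \ref{prop:loops}. Then $\E-U(R_{i+1})$ lies in a single component $\Omega_i$ of $\E-U(R_i)$. This component is $\Gamma$-invariant. The connected open sets $W_i=\Omega_i/\Gamma$ form a cofinal nested sequence of neighborhoods of infinity. So $M$ has one end. We have exact sequences
\[
1\to\pi_1(\Omega_i)\to\pi_1(W_i)\to\Gamma\to1,
\]
and the maps $\pi_1(\Omega_{i+1})\to\pi_1(\Omega_i)$ are trivial by Proposition \ref{prop:loops}. Hence the image of $\pi_1(W_{i+1})$ in $\pi_1(W_i)$ maps isomorphically onto $\Gamma$. Thus the fundamental group of the end is stable and maps isomorphically to $\pi_1(M)$.

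Since $n\ge2\dim Y+1$, general position makes a homotopy equivalence $Y\to M$ into a PL embedding. Let $N$ be a regular neighborhood of the image, and put $W=M-\operatorname{int}N$. The codimension of $Y$ is at least $3$. So $\partial N$, $N$, and $W$ are connected, and their fundamental groups map isomorphically to $\pi_1(M)$. Excision in the universal covers gives
\[
H_*(\widetilde W,\partial\widetilde N)\cong H_*(\widetilde M,\widetilde N)=0.
\]
By Whitehead's theorem, $\partial N\hookrightarrow W$ is a homotopy equivalence. Theorem \ref{thm:sieb} now shows that $M$ is obtained from $N$ by attaching an open collar.
\end{proof}

If $\Gamma$ is free of rank $g$, we take for $Y$ a graph, and $N$ is a handlebody of genus $g$. If $\Gamma=\pi_1(S)$ for a closed aspherical smooth manifold $S$ with $n\ge2\dim S+1$, we embed $S$ smoothly and take for $N$ a tubular neighborhood. Then $M$ is homeomorphic to the normal bundle of $S$.

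\begin{proof}[The proof of Theorems \ref{thm:A} and \ref{thm:B}]
In rank one, every discrete group has Morse type $(\Delta,\eps)$ with $Z=X$ and $\eps$ the length of the simple root. So Theorem \ref{thm:A} is a case of Theorem \ref{thm:B}.

If $M$ is tame, then it has the homotopy type of a finite complex by Kirby and Siebenmann \cite{KS}. This is a classifying complex for $\Gamma$.

For the converse, put $d_0=\max(3,\dim X)$. Exclude the representations excluded in Proposition \ref{prop:morse}, and the finitely many irreducible ones of dimension at most $2d_0$. Then $n\ge2d_0+1\ge7$, and $\tau|\Gamma$ has an admissible family of norms. Since $\Gamma$ acts freely and properly on $X$, its cohomological dimension is at most $\dim X$. If $\Gamma$ has a finite classifying complex, it therefore has one of dimension at most $d_0$, by \cite[Theorem VIII.7.1]{Bro}. A closed aspherical manifold with fundamental group $\Gamma$ also has dimension at most $d_0$. Theorem \ref{thm:main} and the paragraph following it give all the conclusions.
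\end{proof}

\subsection{Fuchsian and Kleinian linear holonomy}

Proposition \ref{prop:rankone} and Theorem \ref{thm:main} give the following explicit criterion.

\begin{thm}\label{thm:C}
Let $G$ have real rank one, and let $\Gamma\subset G$ be discrete and torsion-free, with a finite classifying complex $Y$. Let $\Gamma$ act properly and affinely on $\E$, where $\dim\E\ge\max(6,2\dim Y+1)$. Suppose that the linear holonomy has a direct summand $\tau|\Gamma$, for a representation $\tau$ of $G$. If $\kappa(\tau)>h_X$, or if $\Gamma$ is convex cocompact and $\kappa(\tau)>h_\Gamma$, then $\E/\Gamma$ is homeomorphic to the interior of a regular neighborhood of a copy of $Y$.
\end{thm}

\begin{proof}[The proof of Corollary \ref{cor:fuchs}]
Give $X$ curvature $-1$, so that $h_X=1$. Write $n=2m+1$. The positive weights are $m,m-1,\dots,1$, so
\[
\kappa(\tau)=\tfrac12(m-1)(m-2).
\]
For $n\ge9$ this is at least $3$. For $n=7$ it equals $1$. A finitely generated free Fuchsian group without parabolics is convex cocompact and of the second kind, so it has $h_\Gamma<1$ by Beardon \cite{Bea}. In both cases Theorem \ref{thm:C} applies with $Y$ a graph. The handlebody is orientable because $\SO(2,1)^o$ is connected.
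\end{proof}

For Fuchsian and Kleinian groups, finite generation is all that is needed, as in dimension three.

\begin{cor}
Let $G$ be locally isomorphic to $\SL(2,\R)$ or $\SL(2,\mathbb C)$. For all but finitely many irreducible representations $\tau$ of $G$, the following holds. If a finitely generated torsion-free discrete subgroup $\Gamma\subset G$ acts properly and affinely on $\E$ with linear holonomy $\tau|\Gamma$, then $\E/\Gamma$ is tame.
\end{cor}

\begin{proof}
The quotient $X/\Gamma$ is an aspherical manifold of dimension $2$ or $3$ with finitely generated fundamental group. It has a compact core; in dimension $3$ this is Scott's theorem \cite{Sco}. So $\Gamma$ has a finite classifying complex, and Theorem \ref{thm:A} applies.
\end{proof}

\end{document}
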